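\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{densethm}{Theorem \ref{t:dense}}
\newtheorem*{finitethm}{Theorem \ref{t:finite}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Comp}{Comp}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{The Bruckner--Garg property and Haar null sets on arbitrary continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

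\begin{abstract}
Balka, Darji and Elekes proved that the functions $f\in C[0,1]$ whose level sets are as in the Bruckner--Garg Theorem form a Haar ambivalent set: neither this set nor its complement is Haar null in the sense of Christensen. They asked what happens on cubes, on general continua, and for vector-valued maps.

We decide this for every non-degenerate continuum $K$ and every $d\geq 1$. The maps $f\in C(K,\R^d)$ with the Bruckner--Garg property form a prevalent set if $d=1$ and $K$ has no cut point and only countably many local separating points. In all other cases they form a Haar ambivalent set. Thus, unlike on the interval, the Bruckner--Garg Theorem holds for the prevalent function on every cube and sphere of dimension at least two.

The main step is to show that the one-point components are dense in every fiber of the prevalent map.
\end{abstract}

\maketitle

\section{Introduction}

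An infinite-dimensional Banach space carries no Haar measure, but it has a natural $\sigma$-ideal of null sets. This ideal was found by Christensen \cite{C}, and later by Hunt, Sauer and Yorke \cite{HSY}.

\begin{definition}
A subset of an abelian Polish group $G$ is \emph{shy}, or \emph{Haar null}, if it lies in a Borel set all of whose translates are null for some fixed Borel probability measure on $G$. Complements of shy sets are \emph{prevalent}, and sets which are neither shy nor prevalent are \emph{Haar ambivalent}.
\end{definition}

We compare prevalent maps with \emph{generic} ones, which are typical in the sense of Baire category. The starting point is the following result from \cite{BG}.

\begin{theorem}[Bruckner--Garg]\label{t:BG}
For the generic $f\in C[0,1]$ the two extreme level sets are singletons. A countable dense set of the intermediate level sets consist of a Cantor set and one isolated point, and all the others are Cantor sets.
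\end{theorem}

Its counterpart for Haar null sets is the main theorem of \cite{BDE}.

\begin{theorem}[Balka--Darji--Elekes]\label{t:BDE}
The functions satisfying the conclusion of Theorem~\ref{t:BG} form a Haar ambivalent subset of $C[0,1]$.
\end{theorem}

Buczolich and Darji \cite{BD} extended Theorem~\ref{t:BG} to every non-degenerate continuum $K$, replacing $f^{-1}(y)$ by its space of components $\Comp(f^{-1}(y))$. Kato \cite{Ka} treated higher-dimensional targets. By his work and that of Balka \cite{Ba}, if $K$ has topological dimension at least $d$, then the generic $f\in C(K,\R^d)$ has at most $d$ points in each fiber over $\partial f(K)$ and uncountably many in each fiber over $\inter f(K)$, and $\dim_H\partial f(K)=d-1$. Here $\dim_H$ is the Hausdorff dimension. The next definition is modelled on these results.

\begin{definition}\label{d:BG}
For $f\in C(K,\R^d)$ let $D_f$ be the set of those $y\in\inter f(K)$ for which $\Comp(f^{-1}(y))$ has an isolated point. The map $f$ has the \emph{Bruckner--Garg property} if
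\begin{enumerate}[(1)]
\item $f^{-1}(y)$ has at most $d$ points for all $y\in\partial f(K)$;
\item for all $y\in \inter f(K)$ the space $\Comp(f^{-1}(y))$ is the union of a Cantor set and at most $d$ isolated points, which are one-point components;
\item $D_f$ is countable if $d=1$, and $\dim_H D_f\leq d-1$ if $d\geq 2$;
\item $D_f$ is dense in $f(K)$.
\end{enumerate}
\end{definition}

The following question is contained in \cite[Problems~7.1, 7.3 and 7.5]{BDE}.

\begin{question}
For which continua $K$ and which $d$ is the Bruckner--Garg property prevalent, shy, or Haar ambivalent in $C(K,\R^d)$?
\end{question}

We give a complete answer. Local separating points are recalled in Definition~\ref{d:lsp}.

\begin{theorem}[Main Theorem]\label{t:main}
Let $K$ be a non-degenerate continuum and let $d\geq 1$. The set of maps $f\in C(K,\R^d)$ with the Bruckner--Garg property is prevalent if $d=1$ and $K$ has no cut point and at most countably many local separating points. In every other case it is Haar ambivalent.
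\end{theorem}

For real-valued functions the property is therefore prevalent on the Sierpi\'nski carpet, the Sierpi\'nski gasket and the pseudo-arc. It is Haar ambivalent on the interval, on the circle, and on two discs glued at a point. The following special case shows that the ambivalence in Theorem~\ref{t:BDE} disappears in higher dimensions.

\begin{corollary}
Let $m\geq 2$ and let $K$ be $[0,1]^m$ or $\mathbb{S}^m$. The prevalent $f\in C(K)$ has the Bruckner--Garg property. In particular, all but countably many of its level sets are perfect.
\end{corollary}

Previously it was known that the generic level set of the prevalent function is perfect \cite[Theorem~5.1]{BDE}. The difficulty is to control all levels at once, and this is done by our next theorem.

\begin{densethm}[first part]
For the prevalent $f\in C(K,\R^d)$ and for every $y\in\R^d$, the one-point components of $f^{-1}(y)$ are dense in $f^{-1}(y)$.
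\end{densethm}

Consequently, for $d=1$ Definition~\ref{d:BG} agrees outside a shy set with the property obtained from Theorem~\ref{t:BG} by passing to spaces of components. For $K=[0,1]$ it agrees outside a shy set with the conclusion of Theorem~\ref{t:BG} itself. So the Main Theorem contains Theorem~\ref{t:BDE}.

For $d\geq2$ the obstruction to prevalence does not depend on the finer details of Definition~\ref{d:BG}: take $k=d+1$ in the following theorem.

\begin{finitethm}
Let $d\geq 2$ and $k\geq 1$. The maps $f\in C(K,\R^d)$ for which $\#f^{-1}(y)=k$ on a set of $y$ of positive Lebesgue measure form a non-shy set.
\end{finitethm}

Several ideas are borrowed. Lemmas~\ref{l:cover} and~\ref{l:cube} are quantitative variants of Dougherty's theorem \cite[Theorem~11]{D} that prevalent images of the Cantor set have interior points; see \cite{BDE2} for other developments of that theorem. Lemma~\ref{l:inj} adapts \cite[Lemma~3.8]{BDE}. The use of a function that is very steep along a Cantor set comes from \cite[Section~6]{BDE}. The structure of uncountable sets of local separating points used in Section~\ref{s:real} goes back to Whyburn \cite{W}. We prove all these ingredients in the form in which we need them.

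\section{Preliminaries}

From now on $(K,\varrho)$ is a compact connected metric space with more than one point. We write $B(x,r)$ and $U(x,r)$ for closed and open balls. Fix a countable dense subset of $K$, and call a ball \emph{basic} if its center lies in this set and its radius is rational. On $\R^d$ we use the maximum norm $|\cdot|$ and the Lebesgue measure $\lambda$. The first coordinates of a point $y$ and of a map $f$ are $y^1$ and $f^1$. The \emph{oscillation} of $f$ on $A$ is $\diam f(A)$. Compact subsets of $C(K,\R^d)$ are bounded and equicontinuous, which we use without comment.

If $Z$ is a compact metric space, then $\Comp(Z)$ with the quotient topology is compact, metrizable and zero-dimensional. Its isolated points are the components which are open in $Z$, and we call these components \emph{isolated}. If some component is not isolated and only finitely many are, then the non-isolated ones form a Cantor set.

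An open set $V\subset K$ is an \emph{island of $f$ at $y$} if $y\in f(V)\setminus f(\partial V)$. In this case $V\cap f^{-1}(y)$ is a non-empty clopen subset of $f^{-1}(y)$.

A set is prevalent if and only if it contains a Borel set $\cG$ for which some random map $X$ satisfies $\Pr(f+X\in\cG)=1$ for all $f$. As shy sets form a $\sigma$-ideal \cite{C}, the intersection of a non-shy set and a prevalent set is non-shy. The next two lemmas are standard consequences of Fubini's theorem.

\begin{lemma}\label{l:nonshy}
Let $\cA\subset C(K,\R^d)$. Assume that for every compact $\cK\subset C(K,\R^d)$ there is a possibly random $g\in C(K,\R^d)$ such that for each $f\in\cK$ we have $f+g\in\cA$ almost surely. Then $\cA$ is non-shy.
\end{lemma}

\begin{proof}
Let $\mathcal{B}\supset\cA$ be Borel and let $\mu$ be a Borel probability measure. Choose a compact $\cK$ with $\mu(\cK)>0$ and the corresponding $g$. Then $\mathbb{E}\,\mu(\mathcal{B}-g)\geq\mu(\cK)>0$, so some translate of $\mathcal{B}$ is not $\mu$-null.
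\end{proof}

\begin{lemma}\label{l:two}
Let $\cG\subset C(K,\R^d)$ be Borel and let $Y$ be a random map. If $\Pr(g+Y\in\cG)=1$ for the prevalent $g$, then $\cG$ is prevalent.
\end{lemma}

\begin{proof}
Let $X$ be independent of $Y$ and witness the prevalence in the hypothesis. Then $\Pr(f+X+Y\in\cG)=1$ for all $f$.
\end{proof}

\begin{lemma}\label{l:inj}
Let $S\subset K$ be countable. For the prevalent $f\in C(K,\R^d)$ the function $f^1$ is one-to-one on the union of $S$ and the set of local extremum points of $f^1$. In particular, every local extremum of $f^1$ is strict.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be disjoint, each being a closed basic ball or a one-point subset of $S$. The maps $f$ for which an extreme value of $f^1|_A$ equals an extreme value of $f^1|_B$ form a closed set. Choose a continuous $\psi$ with $\psi^1|_A=0$ and $\psi^1|_B=1$. Our closed set meets each line $f+\R\psi$ in at most four points, so it is shy. Take the union over the countably many pairs $(A,B)$.
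\end{proof}

\begin{definition}\label{d:lsp}
A point $p\in K$ is a \emph{cut point} if $K\setminus\{p\}$ is disconnected. It is a \emph{local separating point} if there are a closed neighborhood $F$ of $p$ and a function $s\in C(F)$ which vanishes only at $p$ and takes both signs in every neighborhood of $p$.
\end{definition}

The classical definition asks that $F\setminus\{p\}$ be separated between two points of the component of $p$ in $F$. The two definitions are equivalent: use the signed distance from $p$ in one direction, and the next lemma in the other.

\begin{lemma}\label{l:bump}
If $p,F,s$ are as in Definition~\ref{d:lsp}, then the components of $p$ in $\{s\geq0\}$ and in $\{s\leq 0\}$ are non-degenerate.
\end{lemma}

\begin{proof}
Suppose that $\{p\}$ is a component of $A=\{s\geq 0\}$. Then $p$ has arbitrarily small clopen neighborhoods in $A$. As $p$ is not isolated in $A$, two of them satisfy $W'\subsetneq W\subset\inter F$. The set $W\setminus W'$ is compact, and it is relatively open in the open set $\{s>0\}\cap\inter F$. So it is a non-empty proper clopen subset of $K$, a contradiction. The other case is symmetric.
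\end{proof}

\section{One-point components are dense in all fibers}

This section is devoted to the following theorem.

\begin{theorem}\label{t:dense}
The prevalent $f\in C(K,\R^d)$ has the following properties.
\begin{enumerate}[(i)]
\item For every $y$ the one-point components of $f^{-1}(y)$ are dense in $f^{-1}(y)$. In particular, all isolated components are singletons.
\item The set $D_f$ is dense in $f(K)$.
\end{enumerate}
\end{theorem}

We first produce many small islands. Then we move their levels at random, so that they cover every $y$ whose fiber contains a continuum. Both steps use the same random tree.

A \emph{$k$-cube} is a closed cube of the grid $4^{-k}\mathbb{Z}^d$. Consider the rooted tree in which each vertex of depth $k-1$ has $N_k=4^{(k+3)d}$ children, and denote the depth of $v$ by $|v|$. For $|v|\geq1$ let $\xi_v$ be independent random vectors, uniformly distributed on $4^{-|v|}\{-3,\dots,3\}^d$. If $w$ is a descendant of $v$ or $w=v$, let $S(v,w)$ be the sum of these vectors along the path from $v$ to $w$, with $v$ excluded. We write $S(w)$ if $v$ is the root. Note that
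\[
|S(v,w)|\leq 4^{-|v|}\quad\text{and}\quad S(v,w)\in 4^{-|w|}\mathbb{Z}^d.
\]

\begin{lemma}\label{l:cover}
Let $1\leq k\leq n$ and $|v|=k$. Assign an $n$-cube $Q_w$ to each descendant $w$ of $v$ of depth $n$, so that all $Q_w$ lie in a cube of side $2$. Then with probability at least $1/2$ the set $E_v=\bigcup_w (Q_w+S(v,w))$ contains a $k$-cube.
\end{lemma}

\begin{proof}
We use downward induction on $k$, the case $k=n$ being trivial. We have $E_v=\bigcup_{v'}(E_{v'}+\xi_{v'})$, where $v'$ runs over the children of $v$. The sets $E_{v'}$ lie in a fixed cube of side $3$, which meets at most $4^{(k+1)d}$ of the $k$-cubes.

For a $k$-cube $Q$ let $p_{v'}(Q)$ be the probability that $E_{v'}$ contains a $(k+1)$-cube lying in $Q$. By induction $\sum_Q p_{v'}(Q)\geq1/2$. Hence some $Q$ satisfies
\[
\sum_{v'}p_{v'}(Q)\geq \tfrac12 N_{k+1}4^{-(k+1)d}=\tfrac12\, 64^d.
\]
Any two $(k+1)$-cubes in $Q$ differ by a possible value of $\xi_{v'}$. So for each such cube $Q'$ the events $\{Q'\subset E_{v'}+\xi_{v'}\}$ have probability at least $7^{-d}p_{v'}(Q)$, and they are independent as $v'$ varies. Therefore
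\[
\Pr(Q\not\subset E_v)\leq 4^d\exp\left(-\tfrac12(64/7)^d\right)\leq \tfrac12. \qedhere
\]
\end{proof}

Choose non-degenerate compact intervals $T'_v\subset T_v$ such that $T'_v$ and the intervals $T_{v'}$ of the children of $v$ are pairwise disjoint and lie in $\inter T_v$. Let $\psi_v\colon\R\to[0,1]$ be continuous, equal to $1$ on $T'_v$ and on all these $T_{v'}$, and equal to $0$ outside $T_v$. Define
\[
\phi_v=\sum_{w\text{ is a proper descendant of }v}\xi_w\psi_w.
\]
This random function ranges over a compact set of continuous functions and vanishes outside $T_v$. Moreover,
\begin{equation}\label{e:phi}
\|\phi_v\|\leq 4^{-|v|},\qquad \phi_v\equiv S(v,w)\ \text{ on } T'_w \text{ for every descendant $w$ of $v$}.
\end{equation}
By an affine change of variable, we can make $T_v$ any prescribed interval for a given vertex $v$.

\begin{lemma}\label{l:cube}
Let $|v|=k\geq1$, let $A\subset K$ be compact, and let $u\in C(A)$ and $g\in C(A,\R^d)$ satisfy $T_v\subset u(A)$ and $\diam g(A)\leq1$. Then with probability at least $1/2$ the set $(g+\phi_v\circ u)(A)$ contains a $k$-cube.
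\end{lemma}

\begin{proof}
Let $n\geq k$. For each descendant $w$ of depth $n$ choose $x_w\in A$ with $u(x_w)\in T'_w$, and an $n$-cube $Q_w$ containing $g(x_w)$. By Lemma~\ref{l:cover} and \eqref{e:phi}, with probability at least $1/2$ the closed $4^{-n}$-neighborhood of $(g+\phi_v\circ u)(A)$ contains a $k$-cube. With probability at least $1/2$ this happens for infinitely many $n$. Then the same $k$-cube occurs infinitely often, and it lies in the compact set $(g+\phi_v\circ u)(A)$.
\end{proof}

\begin{definition}
A \emph{peak} of $f$ is a pair $(V,Q)$, where $V$ is an open basic ball and $Q$ is an $n$-cube for some $n$, such that $Q\subset f(\cl V)$ and $f^1(x)<y^1$ for all $x\in\partial V$ and $y\in Q$.
\end{definition}

If $(V,Q)$ is a peak, then $V$ is an island at each $y\in Q$, and $V$ contains a local maximum point of $f^1$. There are countably many pairs $(V,Q)$, and each of them is a peak for a Borel set of maps.

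\begin{lemma}\label{l:peaks}
Let $r_n$ be positive numbers tending to $0$. For the prevalent $g\in C(K,\R^d)$ the following holds for all large $n$: every ball $U(x,r_n)$ contains $\cl V$ for some peak $(V,Q)$ of $g$ in which $Q$ is an $n$-cube.
\end{lemma}

\begin{proof}
Fix $n\geq1$ and let $\beta=4^{-n}$. First consider a basic ball $B(z,s)\neq K$. The function $u=\varrho(\cdot,z)$ takes all values in $[0,s]$. Let $N>4^n$ and let $I_0<I_1<\dots<I_N$ be disjoint non-degenerate compact intervals in $(0,s)$. Let $\theta\colon\R\to[-2\beta,2\beta]$ be continuous, zero outside $(0,s)$, and equal to $(-1)^i2\beta$ on $I_i$. Let $\phi^{(i)}$ be a copy of $\phi_v$, where $|v|=n$ and $T_v=I_i$. With an independent fair sign and $e_1=(1,0,\dots,0)$, put
\[
W=\Big(\pm\theta e_1+\sum_{i=0}^N\phi^{(i)}\Big)\circ u.
\]
Then $\|W\|\leq3\beta$, and $W$ vanishes outside $B(z,s)$.

Suppose that $g$ has oscillation at most $1$ on $B(z,s)$. We claim that with probability at least $1/4$ the map $h=g+W$ has a peak $(V,Q)$ such that $\cl V\subset B(z,s)$ and $Q$ is an $n$-cube. Let
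\[
m_i=\inf_{t\in I_i}\ \max_{x\in u^{-1}(t)}g^1(x).
\]
As $m_N-m_0\leq1$, there is an $i<N$ with $m_{i+1}<m_i+\beta$. Thus $g^1<m_i+\beta$ on $u^{-1}(t)$ for some $t\in I_{i+1}$. This is an open condition on $t$, so we may take $t$ rational.

The compact set $A=\{x: u(x)\in I_i,\ g^1(x)\geq m_i\}$ satisfies $u(A)=I_i$. By Lemma~\ref{l:cube}, with probability at least $1/4$ we have $\pm\theta=2\beta$ on $I_i$ and $h(A)$ contains an $n$-cube $Q$. In this case $h^1\geq m_i+\beta$ on $A$ and $h^1<m_i$ on $u^{-1}(t)$. So $(U(z,t),Q)$ is a peak, and the claim follows.

Now choose open balls $U_1,\dots,U_M$ such that each ball $U(x,r_n)$ contains one of them and each $U_j$ has radius $r_n/2$. Choose $L\geq 2$ with $M(3/4)^L\leq2^{-n}$. In each $U_j$ take $L$ closed basic balls, all $ML$ of them pairwise disjoint. Let $X_n$ be the sum of independent random maps $W$ associated with these balls, so $\|X_n\|\leq3\cdot4^{-n}$. Let $\cG_n$ be the Borel set of maps which have, for each $j$, a peak $(V,Q)$ such that $\cl V\subset U_j$ and $Q$ is an $n$-cube. By the claim,
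\begin{equation}\label{e:Gn}
\Pr(g+X_n\notin\cG_n)\leq 2^{-n}
\end{equation}
whenever $g$ has oscillation at most $1$ on all balls of radius $r_n$.

Take the $X_n$ independent, let $X=\sum_nX_n$, and fix $f$. All possible values of the maps $f+\sum_{j\neq n}X_j$, for all $n$, lie in one compact set. So for large $n$ we can condition on $(X_j)_{j\neq n}$ and apply \eqref{e:Gn}, which gives $\Pr(f+X\notin\cG_n)\leq2^{-n}$. By the Borel--Cantelli lemma, $\liminf_n\cG_n$ is prevalent.
\end{proof}

\begin{lemma}\label{l:wide}
Let $x_0\in K$, $u=\varrho(\cdot,x_0)$ and $0<a<b$. Call $y$ \emph{wide for $f$} if $[a,b]\subset u(f^{-1}(y))$. The prevalent $f\in C(K,\R^d)$ has an island contained in $u^{-1}([a,b])$ at every wide $y$.
\end{lemma}

\begin{proof}
Call a peak $(V,Q)$ \emph{admissible} if $V\subset u^{-1}([a,b])$. Let $\cG$ be the set of maps whose wide points are covered by the cubes of finitely many admissible peaks. The pairs $(f,y)$ such that $y$ is wide for $f$ form a closed set. So the maps having a wide point outside a given finite union of cubes form an $F_\sigma$ set, and hence $\cG$ is Borel. We show that $\cG$ is prevalent.

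Let the interval of the root be $[a,b]$ and let $\phi$ be the random function of the root. Let $t_w$ be the midpoint of $T'_w$. Choose $r_n\to0$ such that $2r_n$ is less than the length of $T'_w$ whenever $|w|=n$. By Lemma~\ref{l:two}, it suffices to fix a map $g$ satisfying the conclusion of Lemma~\ref{l:peaks} and to prove that $h=g+\phi\circ u\in\cG$ almost surely.

Fix $k\geq1$. Choose $n\geq k$ such that the conclusion of Lemma~\ref{l:peaks} holds for $n$ and $g$ has oscillation at most $4^{-k}$ on balls of radius $r_n$. Say that a $k$-cube is \emph{settled} if it contains no wide point of $h$, or is covered by the cubes of finitely many admissible peaks of $h$.

Fix a $k$-cube $J$ and a vertex $v_0$ of depth $k-1$, and condition on all $\xi_v$ with $|v|<k$. Then $J'=J-S(v_0)$ is a fixed $k$-cube. For each child $v$ of $v_0$ we define an event $G_v$ of probability at least $7^{-d}/2$ on which $J$ is settled. It will depend only on the vectors attached to $v$ and its descendants. Below, $w$ ranges over the descendants of $v$ of depth $n$.

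\emph{Case 1: for some $w$, no point of $g(u^{-1}(t_w))$ is within distance $4^{-k}$ of $J'$.} Let $G_v=\{\xi_v=0\}$. On this event $|\phi(t_w)-S(v_0)|\leq4^{-k}$. Thus $h(u^{-1}(t_w))$ misses $J$, and $J$ contains no wide point.

\emph{Case 2: for each $w$ there is an $x_w\in u^{-1}(t_w)$ with $\dist(g(x_w),J')\leq4^{-k}$.} Choose peaks $(V_w,Q_w)$ of $g$ such that $\cl V_w\subset U(x_w,r_n)$ and $Q_w$ is an $n$-cube. As $u$ is $1$-Lipschitz, $u(\cl V_w)\subset T'_w$. So by \eqref{e:phi} the pair $(V_w,Q_w+S(w))$ is an admissible peak of $h$.

The cubes $Q_w$ lie in the closed $2\cdot4^{-k}$-neighborhood of $J'$. By Lemma~\ref{l:cover}, with probability at least $1/2$ the set $E_v=\bigcup_w(Q_w+S(v,w))$ contains a $k$-cube. That cube lies in the closed $3\cdot4^{-k}$-neighborhood of $J'$, so a possible value of $\xi_v$ moves it onto $J'$. As $\xi_v$ is independent of $E_v$, the event $G_v=\{J'\subset E_v+\xi_v\}$ has probability at least $7^{-d}/2$. On this event the cubes $Q_w+S(w)$ cover $J$.

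The $N_k$ events $G_v$ are conditionally independent. So $J$ is settled outside an event of probability at most $(1-7^{-d}/2)^{N_k}$. All wide points of $h$ have norm at most $\|g\|+1$, so they lie in $O(4^{kd})$ fixed $k$-cubes. Hence
\[
\Pr(h\notin\cG)=O\left(4^{kd}(1-7^{-d}/2)^{N_k}\right).
\]
Letting $k\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dense}]
The prevalent $f$ satisfies the conclusions of Lemma~\ref{l:inj} with $S=\emptyset$, of Lemma~\ref{l:peaks} with $r_n=1/n$, and of Lemma~\ref{l:wide} for all $x_0$ in our countable dense set and all rational $a<b$. Fix such an $f$.

(i) Let $Z=f^{-1}(y)$. Suppose that $x$ lies in a non-degenerate component $C$ of $Z$, and let $U$ be a neighborhood of $x$. Choose $x_0,a,b$ as above with $\varrho(x,x_0)<a$, $B(x_0,b)\subset U$ and $C\not\subset B(x_0,b)$. Then $y$ is wide because $C$ is connected, so $U$ contains an island at $y$.

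Assume that a non-empty relatively open set $O\subset Z$ contains no one-point component. By the previous paragraph, every non-empty relatively open subset of $O$ contains non-empty clopen subsets of $Z$ of arbitrarily small diameter. A decreasing sequence of such sets with diameters tending to $0$ shrinks to a one-point component in $O$, a contradiction.

(ii) Every non-empty open subset of $K$ contains $\cl V$ for some peak $(V,Q)$. Thus $\inter f(K)$ is dense in $f(K)$, and the local maximum points of $f^1$ are dense in $K$. These maxima are strict, so they are isolated points of their fibers. Hence $D_f$ is dense in $\inter f(K)$, and therefore in $f(K)$.
\end{proof}

\section{The Bruckner--Garg property is never shy}

Here we prove the following theorem, which needs no assumption on the dimension of $K$.

\begin{theorem}\label{t:nonshy}
For every $d\geq1$ the maps $f\in C(K,\R^d)$ with the Bruckner--Garg property form a non-shy set.
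\end{theorem}

We need a case of Kneser's inequality for parallel sets \cite{Kn}.

\begin{lemma}\label{l:kneser}
Let $A\subset\R^d$ be compact and let $A^r=A+[-r,r]^d$. If $0<r<t$, then $\lambda(A^t)\leq(t/r)^d\lambda(A^r)$.
\end{lemma}

\begin{proof}
Enlarge the sides of the cube from $2r$ to $2t$ one coordinate at a time. On a line parallel to the current coordinate axis, each component of our set has length at least $2r$, and it grows by $2(t-r)$. By Fubini's theorem, each step multiplies the measure by at most $t/r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nonshy}]
By Theorem~\ref{t:dense}(ii), it is enough to show that the maps satisfying (1)--(3) of Definition~\ref{d:BG} form a non-shy set. We fix a compact set $\cK$ and construct a random map $g$ as in Lemma~\ref{l:nonshy}.

\emph{The construction.} Let $\delta_n=100^{-n!}$ and $\eta_n=4\delta_{n+1}=4\delta_n^{n+1}$. Choose continuous functions $\psi_j\colon K\to[0,1]$, $j\geq1$, with the following property: for every finite family of pairwise disjoint closed basic balls and each member $F$ of it, some $\psi_j$ is $1$ on $F$ and $0$ on the other members. Let $\zeta_j$ be uniform on $[0,1]^d$ and let $\theta_n$ be uniform on $[1,2]$, all independent, and put $R_n=\theta_n\delta_n$. We will define non-random maps $g_n$ with $\|g_n\|\leq\delta_n$, and set
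\[
Y=\sum_j2^{-j}\zeta_j\psi_j,\qquad g=Y+\sum_n\theta_ng_n.
\]
For $f\in\cK$ write $h=f+g$ and $h_n=f+Y+\sum_{j\leq n}\theta_jg_j$. Then
\begin{equation}\label{e:tail}
\|h-h_n\|\leq3\delta_{n+1}\quad\text{and}\quad \|h-h_{n-1}\|\leq R_n+\eta_n.
\end{equation}

Assume that $g_1,\dots,g_{n-1}$ are defined. All possible maps $h_{n-1}$ lie in a compact set. Choose $r_n>0$ such that they all have oscillation at most $\delta_{n+1}/2$ on balls of radius $r_n$. If $n>1$, we also require $2r_n$ to be less than $r_{n-1}$ and less than the radius of every site of generation $n-1$, as defined next.

Let $Z_n$ be a finite $(\delta_{n+1}/4)$-net of $[-\delta_n,\delta_n]^d$. Choose finitely many pairwise disjoint closed balls, the \emph{sites of generation $n$}, and label them by elements of $Z_n$, so that every ball $U(x,r_n)$ contains at least $n$ sites with each label. This is possible because $K$ has no isolated points. Let $w_n=(\delta_n,\dots,\delta_n)$. On a site $B(z,s)$ with label $v$ put $g_n(x)=v+(w_n-v)\varrho(x,z)/s$, and let $g_n=w_n$ outside the sites.

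Fix $f\in\cK$ for the rest of the proof.

\emph{Claim 1. If $|y-h_{n-1}(x)|\leq R_n-\eta_n$, then $U(x,r_n)$ contains $n$ pairwise disjoint islands of $h$ at $y$.}

First assume only that $|y-h_{n-1}(x)|\leq R_n$. Choose $v\in Z_n$ with $|y-h_{n-1}(x)-\theta_nv|\leq\delta_{n+1}/2$. If $B(z,s)\subset U(x,r_n)$ is a site of generation $n$ with label $v$, then
\[
|y-h_n(z)|\leq\delta_{n+1}\leq R_{n+1}.
\]
So we can repeat this step with $z$ and $n+1$ in place of $x$ and $n$, and so on. We obtain points $z_n=z,z_{n+1},\dots$ with $\varrho(z_{j-1},z_j)<r_j$ and $|y-h_j(z_j)|\leq\delta_{j+1}$. Since $\sum_{j>n}r_j\leq2r_{n+1}<s$, they converge to a point of $U(z,s)$ at which $h$ equals $y$.

On $\partial U(z,s)$ we have $g_n=w_n$, so by \eqref{e:tail} the values of $h$ there are at distance less than $\eta_n$ from $h_{n-1}(x)+\theta_nw_n$. Under the hypothesis of the claim, $y$ is at distance at least $\eta_n$ from this point. So $U(z,s)$ is an island at $y$. There are at least $n$ such sites, which proves the claim.

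For a closed basic ball $F$ let
\[
\Lambda_n(F)=\{y:\ |\dist(y,h_{n-1}(F))-R_n|\leq\eta_n\}.
\]
Call $x\in K$ \emph{exceptional} if $h(x)\in\partial h(K)$, or if $x$ lies in an isolated component of its fiber.

\emph{Claim 2. If $x$ is exceptional and $F$ is a sufficiently small closed basic ball containing $x$, then $h(x)\in\Lambda_n(F)$ for all large $n$.}

Let $y=h(x)$. By \eqref{e:tail} we have $\dist(y,h_{n-1}(F))\leq R_n+\eta_n$. Suppose that this distance is less than $R_n-\eta_n$, where $n\geq2$. Then Claim~1 shows that $y\in\inter h(K)$, and that the $r_n$-neighborhood of $F$ contains two disjoint islands at $y$. The first conclusion fails if $y\in\partial h(K)$. The second fails for large $n$ if some neighborhood of $F$ meets only one component of $h^{-1}(y)$. This proves the claim.

\emph{Claim 3. Let $F_1,\dots,F_k$ be pairwise disjoint closed basic balls and let $\Lambda=\liminf_n\bigcap_{i}\Lambda_n(F_i)$. Almost surely, $\dim_H\Lambda\leq d-k$ if $k\leq d$, and $\Lambda=\emptyset$ if $k=d+1$.}

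The constants implied by $O(\cdot)$ below are non-random and independent of $n$. Define $\Lambda'_n(F)$ like $\Lambda_n(F)$, with $2\eta_n$ in place of $\eta_n$. All these sets lie in a fixed bounded set. With $A=h_{n-1}(F)$ we have $\Lambda'_n(F)\subset A^{R_n+2\eta_n}\setminus A^{R_n-3\eta_n}$, so Lemma~\ref{l:kneser} gives $\lambda(\Lambda'_n(F))=O(\eta_n/\delta_n)$.

Choose $j_i$ such that $\psi_{j_i}$ is $1$ on $F_i$ and $0$ on the other $k-1$ balls. Condition on all random variables except $\zeta_{j_1},\dots,\zeta_{j_k}$. Then $\Lambda'_n(F_i)$ is a fixed set translated by $2^{-j_i}\zeta_{j_i}$. So any given $y$ lies in all $k$ of these sets with probability $O((\eta_n/\delta_n)^k)$. Integrating over $y$, we obtain
\[
\mathbb{E}\,\lambda\Big(\bigcap_i\Lambda'_n(F_i)\Big)=O\big((\eta_n/\delta_n)^k\big).
\]
Let $M_n$ be the number of cubes of the grid $\eta_n\mathbb{Z}^d$ that meet $\bigcap_i\Lambda_n(F_i)$. These cubes lie in $\bigcap_i\Lambda'_n(F_i)$, so $\mathbb{E}M_n=O(\delta_n^{-k}\eta_n^{k-d})$. As $\eta_n=4\delta_n^{n+1}$, for each $t>d-k$ we have $\sum_nM_n\eta_n^t<\infty$ almost surely. This gives the bound on $\dim_H\Lambda$. If $k=d+1$, then the choice $t=0$ shows that $M_n=0$ for large $n$. The claim is proved.

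\emph{Claim 4. Almost surely, $h^{-1}(y)$ has infinitely many components for all $y\in\inter h(K)$.}

Let $Q$ be a closed cube with rational vertices, and let
\[
m_n=\max_{y\in Q}\dist(y,h_{n-1}(K)).
\]
As $m_n$ is independent of $\theta_n$, we have $\Pr(|m_n-R_n|\leq\eta_n)\leq2\eta_n/\delta_n$. So almost surely, for every such $Q$, we have $|m_n-R_n|>\eta_n$ for large $n$. If $Q\subset h(K)$, then $m_n\leq R_n+\eta_n$ by \eqref{e:tail}, and therefore $m_n<R_n-\eta_n$ for large $n$. By Claim~1 there are then $n$ disjoint islands at each $y\in Q$. This proves the claim.

\emph{Conclusion.} By Claims~2 and~3, almost surely no fiber of $h$ contains $d+1$ exceptional points, and the image of the set of exceptional points has Hausdorff dimension at most $d-1$. This gives (1), and also (3) if $d\geq2$. It also shows that each fiber has at most $d$ isolated components, and that these are finite, hence singletons. Together with Claim~4, this gives (2).

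It remains to prove (3) for $d=1$. As $h$ has only countably many local extreme values, it suffices to show that an isolated point $x$ of $h^{-1}(y)$ is a local extremum point. Assume that it is not. Choose a closed ball $F$ around $x$ such that some neighborhood of $F$ meets $h^{-1}(y)$ only in $x$. By Lemma~\ref{l:bump}, $F$ contains a continuum on which $h-y$ takes both signs. For large $n$ so does $h_{n-1}-y$, hence $y\in h_{n-1}(F)$. Now Claim~1 gives two disjoint islands at $y$ in the $r_n$-neighborhood of $F$, a contradiction for large $n$.
\end{proof}

\section{Real-valued functions and local separating points}\label{s:real}

We now decide when the property is prevalent for $d=1$.

\begin{theorem}\label{t:real}
The prevalent $f\in C(K)$ has the Bruckner--Garg property if and only if $K$ has no cut point and at most countably many local separating points.
\end{theorem}

For the necessity of the second condition we use the following lemma.

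\begin{lemma}\label{l:steep}
Assume that $K$ has uncountably many local separating points, and let $\cK\subset C(K)$ be compact. Then there are $g\in C(K)$ and a Cantor set $P\subset K$ such that, for all $f\in\cK$, each point of $P$ is isolated in its level set of $f+g$.
\end{lemma}

\begin{proof}
For each local separating point $p$ there are a closed basic ball $F$ with $p\in\inter F$ and a function $s_p\in C(F)$ which takes both signs in every neighborhood of $p$ and satisfies $|s_p|=\varrho(\cdot,p)$. By Lemma~\ref{l:bump}, there is a rational $\eps>0$ such that $B(p,\eps)\subset\inter F$ and neither of the components of $p$ in $\{s_p\geq0\}$ and $\{s_p\leq0\}$ lies in $B(p,\eps)$.

Uncountably many points share the same $F$ and $\eps$. Metrize them by $\|s_p-s_q\|$, and note that $\varrho(p,q)\leq\|s_p-s_q\|$. As $C(F)$ is separable, they contain a non-empty set $E$ which, in this metric, has no isolated points and has diameter less than $\eps$.

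We claim that for $p,q\in E$
\begin{equation}\label{e:order}
s_p(q)>0\ \Longrightarrow\ \{s_p\leq0\}\subset\{s_q<0\},
\end{equation}
and that the same holds with all signs reversed. Assume $s_p(q)>0$. Then $s_q$ does not vanish on $A=\{s_p\leq0\}$, so $W=A\cap\{s_q>0\}$ is clopen in $A$. On $W$ we have $|s_p|\leq\|s_p-s_q\|<\eps$, so $W\subset B(p,\eps)$. Thus $W$ cannot contain the component of $p$ in $A$, and so $p\notin W$. Hence $W=\{s_p<0<s_q\}$ is a compact, relatively open subset of $\inter F$. As $K$ is connected, $W=\emptyset$. This proves \eqref{e:order}, and the version with reversed signs is symmetric.

Write $p\prec q$ if $s_p(q)>0$. By the claim this is equivalent to $s_q(p)<0$, and $\prec$ is a linear order on $E$. It is also an open subset of $E\times E$.

Choose $\eps_n\to0$ such that all $f\in\cK$ have oscillation less than $4^{-n-1}$ on sets of diameter at most $2\eps_n$. For finite binary words $\sigma$ we choose $l_\sigma,r_\sigma\in E$ such that the order interval $(l_\sigma,r_\sigma)$ is non-empty, $\|s_{l_\sigma}-s_{r_\sigma}\|\leq\eps_{|\sigma|}$, and
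\[
l_\sigma\prec l_{\sigma0}\prec r_{\sigma0}\prec l_{\sigma1}\prec r_{\sigma1}\prec r_\sigma .
\]
To start, take the outer two of three nearby points of $E$. Given $l_\sigma$ and $r_\sigma$, the interval between them is open in $E$. So it contains two arbitrarily small non-empty open sets, one entirely preceding the other, and we take the outer two of three points from each.

Let $V_\sigma=\{s_{l_\sigma}\geq0\geq s_{r_\sigma}\}$. This is a compact subset of $B(l_\sigma,\eps_{|\sigma|})\cap\inter F$ containing $l_\sigma$. By the claim, $V_{\sigma0}$ and $V_{\sigma1}$ are disjoint subsets of $\inter V_\sigma$. Hence $P=\bigcap_n\bigcup_{|\sigma|=n}V_\sigma$ is a Cantor set in $\inter V_\emptyset$.

For $l\prec r$ choose a continuous $\chi_{l,r}\colon K\to[0,1]$ which is $0$ on $\{s_l\leq0\}$ and $1$ on $\{s_r\geq0\}$. Define
\[
g=\sum_\sigma4^{-|\sigma|}\left(\chi_{l_\sigma,l_{\sigma0}}+\chi_{r_{\sigma1},r_\sigma}\right).
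\]
The series converges uniformly.

Let $p\in P$ and $x\in V_\emptyset\setminus\{p\}$. Let $\tau$ be the shortest word with $p\in V_\tau$ and $x\notin V_\tau$, and let $n=|\tau|\geq1$. Then $\varrho(x,p)\leq2\eps_{n-1}$, so $|f(x)-f(p)|<4^{-n}$ for all $f\in\cK$. Either $s_{l_\tau}(x)<0$ or $s_{r_\tau}(x)>0$, and by symmetry we assume the former.

Every $\chi_{l,r}$ occurring in $g$ satisfies $\chi_{l,r}(x)\leq\chi_{l,r}(p)$. Indeed, if $\tau'$ is a long enough extension of $\tau$ with $p\in V_{\tau'}$, then $r\preceq l_{\tau'}$ or $r_{\tau'}\preceq l$. In the first case $\chi_{l,r}(p)=1$. In the second case $l_\tau\prec l$, so $\chi_{l,r}(x)=0$. Moreover, $\chi_{l_\tau,l_{\tau0}}$ is $0$ at $x$ and $1$ at $p$. Therefore $g(p)-g(x)\geq4^{-n}$, and so $(f+g)(x)\neq(f+g)(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:real}]
Assume first that $K$ has no cut point and that the set $S$ of its local separating points is countable. Let $f$ satisfy the conclusions of Theorem~\ref{t:dense} and of Lemma~\ref{l:inj} for this $S$. Then (4) of Definition~\ref{d:BG} holds, and so does (1), since $f$ attains each of its two extreme values only once.

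Every isolated component of a level set $f^{-1}(y)$ is a singleton $\{x\}$. If $x$ is not a local extremum point, then $f-y$ witnesses that $x\in S$. So $D_f$ is countable, which is (3). By Lemma~\ref{l:inj}, each level set has at most one isolated component. If $\min f<y<\max f$, then $f^{-1}(y)$ separates $K$, so it is not a singleton. Hence it has a non-isolated component, and (2) follows.

For the converse, let $\cK\subset C(K)$ be compact. By Lemma~\ref{l:nonshy}, it is enough to find a $g$ such that no element of $\cK+g$ has the Bruckner--Garg property.

If $p$ is a cut point, write $K\setminus\{p\}$ as the union of disjoint non-empty open sets $U^+$ and $U^-$. Let $g(p)=0$ and
\[
g(x)=\pm\Big(\varrho(x,p)+\max_{f\in\cK}|f(x)-f(p)|\Big)\quad\text{for }x\in U^{\pm}.
\]
Then $g$ is continuous. For each $f\in\cK$ we have $f+g>f(p)$ on $U^+$ and $f+g<f(p)$ on $U^-$. So a non-extreme level set of $f+g$ is a singleton, and (2) fails.

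If there are uncountably many local separating points, take $g$ and $P$ from Lemma~\ref{l:steep}. A level set has only countably many isolated points, so $(f+g)(P)$ is uncountable for all $f\in\cK$. Thus $D_{f+g}$ is uncountable, and (3) fails.
\end{proof}

\section{Finite fibers of vector-valued maps}

For $d\geq2$ prevalence fails on every continuum. The reason is that a Cantor set of positive measure does not separate $\R^d$.

\begin{theorem}\label{t:finite}
Let $d\geq 2$ and $k\geq 1$. The maps $f\in C(K,\R^d)$ for which $\#f^{-1}(y)=k$ on a set of $y$ of positive Lebesgue measure form a non-shy set.
\end{theorem}

\begin{proof}
Fix $\eps\in(0,1)$ so small that
\begin{equation}\label{e:eps}
k\left((1+2\eps)^d-(1-\eps)^{d+1}\right)<(1+2\eps)^d.
\end{equation}
Let $E=E_1^d$, where $E_1\subset(0,1)$ is a Cantor set and $\lambda(E)>1-\eps$. Write $E=\bigcap_n\bigcup_{|\sigma|=n}O_\sigma$, where $\sigma$ runs over the finite words in $\{1,\dots,2^d\}$. Here the $O_\sigma$ are open boxes, $O_\emptyset=(0,1)^d$, the closures of the $O_{\sigma i}$ are pairwise disjoint subsets of $O_\sigma$, and $\diam O_\sigma\to0$ as $|\sigma|\to\infty$.

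Each $O_\sigma\setminus E$ is path connected. Indeed, it is open, the points with no coordinate in $E_1$ are dense in it, and as $d\geq2$ any two of them can be joined in it by segments parallel to the axes. Choose points $w_\sigma\in O_\sigma\setminus E$ and paths $\gamma_{\sigma i}\colon[0,1]\to O_\sigma\setminus E$ from $w_\sigma$ to $w_{\sigma i}$. Let $c_n\in(0,1)$ be smaller than the distance of each $\gamma_{\sigma i}([0,1])$ from $E$, and smaller than each $\dist(O_{\sigma i},O_{\sigma i'})$, where $|\sigma|=n$ and $i\neq i'$.

Let $\cK$ be compact. By Lemma~\ref{l:nonshy}, it is enough to find a $g$ such that all elements of $\cK+g$ have the stated property. That property is invariant under scaling, so we may assume that $\|f\|\leq\eps c_0/2$ for all $f\in\cK$.

Take pairwise disjoint closed balls $B^1,\dots,B^k$ in $K$, and carry out the following construction in each $B^j$, omitting $j$ from the notation. Starting from $B_\emptyset=B^j$, choose balls $B_\sigma=B(z_\sigma,s_\sigma)$ such that
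\begin{itemize}
\item the balls $B(z_{\sigma i},2s_{\sigma i})$ are pairwise disjoint subsets of $U(z_\sigma,s_\sigma)$, and $s_{\sigma i}\leq s_\sigma/2$;
\item all $f\in\cK$ have oscillation at most $\eps c_{|\sigma|}$ on $B_\sigma$.
\end{itemize}
Let $g_0\equiv w_\emptyset$ on $K$. Given $g_n$, which equals $w_\sigma$ on $B_\sigma$ for $|\sigma|=n$, obtain $g_{n+1}$ by changing its values to $w_{\sigma i}$ on $B_{\sigma i}$, and to $\gamma_{\sigma i}(2-\varrho(x,z_{\sigma i})/s_{\sigma i})$ for $x\in B(z_{\sigma i},2s_{\sigma i})\setminus B_{\sigma i}$. The $g_n$ converge uniformly to a continuous map $g$ with $g(B_\sigma)\subset\cl O_\sigma$. It maps the Cantor set $P^j=\bigcap_n\bigcup_{|\sigma|=n}B_\sigma$ onto $E$.

Let $f\in\cK$ and $h=f+g$. Let $p\in P^j$, and let $x\neq p$ lie in none of the balls $B^{j'}$ with $j'\neq j$. We claim that
\begin{equation}\label{e:lip}
|h(x)-h(p)|\geq(1-\eps)|g(x)-g(p)|>0.
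\end{equation}
If $x\notin B^j$, then $g(x)=w_\emptyset$, so $|g(x)-g(p)|\geq c_0$, while $|f(x)-f(p)|\leq\eps c_0$. Otherwise let $\sigma$ be the longest word with $x,p\in B_\sigma$. Then either $g(x)$ lies on one of the paths $\gamma_{\sigma i}$, or $g(x)$ and $g(p)$ lie in the closures of two different boxes $O_{\sigma i}$. So $|g(x)-g(p)|\geq c_{|\sigma|}$, while $|f(x)-f(p)|\leq\eps c_{|\sigma|}$. This proves \eqref{e:lip}.

By \eqref{e:lip}, the map $h(p)\mapsto g(p)$ from $h(P^j)$ onto $E$ is $(1-\eps)^{-1}$-Lipschitz in the maximum norm. Hence $\lambda(h(P^j))\geq(1-\eps)^d\lambda(E)\geq(1-\eps)^{d+1}$. All $h(P^j)$ lie in $[-\eps,1+\eps]^d$, so by \eqref{e:eps} their intersection has positive measure. If $y$ lies in this intersection, then by \eqref{e:lip} the fiber $h^{-1}(y)$ consists of exactly one point from each $P^j$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem~\ref{t:nonshy} the set in question is never shy. For $d=1$, Theorem~\ref{t:real} determines when it is prevalent. A map with the Bruckner--Garg property has no fiber with exactly $d+1$ points, so for $d\geq2$ the set is not prevalent by Theorem~\ref{t:finite}.
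\end{proof}

\section{Open problems}

Our results do not describe the shape of the non-degenerate components, which is the subject of \cite[Problems~7.2 and~7.4]{BDE}. By Krasinkiewicz \cite{Kr} and Levin \cite{L}, all components of all level sets of the generic function are hereditarily indecomposable. On the square this property is not prevalent. Indeed, let $\cK\subset C([0,1]^2)$ be compact and non-empty, and let $c\mapsto f_c$ be a continuous map from a Cantor set $P\subset[0,1]$ onto $\cK$. Extend $g(c,t)=-f_c(c,t)$ continuously from $P\times[0,1]$ to the square. Then every element of $\cK+g$ vanishes on a segment, and Lemma~\ref{l:nonshy} applies.

\begin{problem}
Do the functions $f\in C([0,1]^2)$ all of whose level sets have only hereditarily indecomposable components form a non-shy set?
\end{problem}

\begin{problem}
Which of the continua found by Buczolich and Darji \cite{BD} in the level sets of the generic $f\in C(\mathbb{S}^2)$ occur in the level sets of the prevalent function?
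\end{problem}

\begin{thebibliography}{99}

\bibitem{Ba} R.~Balka, Dimensions of fibers of generic continuous maps, arXiv:1602.02609.

\bibitem{BDE} R.~Balka, U.~B.~Darji, M.~Elekes, Bruckner--Garg-type results with respect to Haar null sets in $C[0,1]$, arXiv:1311.5293.

\bibitem{BDE2} R.~Balka, U.~B.~Darji, M.~Elekes, Hausdorff and packing dimension of fibers and graphs of prevalent continuous maps, \textit{Adv.\ Math.}\ \textbf{293} (2016), 221--274.

\bibitem{BG} A.~M.~Bruckner, K.~M.~Garg, The level structure of a residual set of continuous functions, \textit{Trans.\ Amer.\ Math.\ Soc.}\ \textbf{232} (1977), 307--321.

\bibitem{BD} Z.~Buczolich, U.~B.~Darji, Pseudoarcs, pseudocircles, Lakes of Wada and generic maps on $S^2$, \textit{Topology Appl.}\ \textbf{150} (2005), 223--254.

\bibitem{C} J.~P.~R.~Christensen, On sets of Haar measure zero in abelian Polish groups, \textit{Israel J.\ Math.}\ \textbf{13} (1972), 255--260.

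\bibitem{D} R.~Dougherty, Examples of non-shy sets, \textit{Fund.\ Math.}\ \textbf{144} (1994), 73--88.

\bibitem{HSY} B.~Hunt, T.~Sauer, J.~Yorke, Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces, \textit{Bull.\ Amer.\ Math.\ Soc.}\ \textbf{27} (1992), 217--238.

\bibitem{Ka} H.~Kato, Higher-dimensional Bruckner--Garg type theorem, \textit{Topology Appl.}\ \textbf{154} (2007), 1690--1702.

\bibitem{Kn} M.~Kneser, \"Uber den Rand von Parallelk\"orpern, \textit{Math.\ Nachr.}\ \textbf{5} (1951), 241--251.

\bibitem{Kr} J.~Krasinkiewicz, On mappings with hereditarily indecomposable fibers, \textit{Bull.\ Polish Acad.\ Sci.\ Math.}\ \textbf{44} (1996), 147--156.

\bibitem{L} M.~Levin, Bing maps and finite-dimensional maps, \textit{Fund.\ Math.}\ \textbf{151} (1996), 47--52.

\bibitem{W} G.~T.~Whyburn, Sets of local separating points of a continuum, \textit{Bull.\ Amer.\ Math.\ Soc.}\ \textbf{39} (1933), 97--100.

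\end{thebibliography}

\end{document}
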